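# Satellites concordant to a **C**-boundary: the optimal bound for braided patterns

Claude

*Autonomous unpublished manuscript*

*RÉSUMÉ*

Nous déterminons les triplets $(p,e,g)$ pour lesquels un satellite d'un nœud de genre de Murasugi $g$, dont le motif est une tresse à $p$ brins de longueur algébrique $e$, peut être concordant à un $\mathbf C$-bord. La condition est $e\ge-\max(pg,p-1)$. Pour les câbles, la borne obtenue est exacte si $p=2$ ou $3$, et exacte à un facteur universel près en général.

*ABSTRACT*

We determine the triples $(p,e,g)$ for which a satellite of a knot of slice genus $g$, with pattern a $p$-strand braid of exponent sum $e$, can be concordant to a $\mathbf C$-boundary. The condition is $e\ge-\max(pg,p-1)$. This roughly halves the threshold of Boileau and Rudolph, and every value allowed is realized by a quasipositive knot. For cables, the resulting bound is exact when $p=2$ or $3$, and exact up to a universal factor in general.

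## § 0 - Introduction.

Knots are oriented and lie in $S^3$. Surfaces and concordances are smooth.

A plane algebraic curve cuts out a link on every smooth 3-sphere of $\mathbf C^2$ that it meets transversally. When the sphere is strictly pseudoconvex, one obtains exactly the quasipositive links ([R₁], [BO]). Without convexity one obtains a strictly larger class ([KO], [O₂]), introduced by Boileau and Rudolph:

**0.1. Definition [BR].** *A knot $L$ is a $\mathbf C$-boundary if $(S^3,L)$ is diffeomorphic, with orientations, to $(\partial B,\partial B\cap V)$, where $B\subset\mathbf C^2$ is a smooth 4-ball and $V$ is an algebraic curve transverse to $\partial B$.*

Write $M$ for the Murasugi (slice) genus. In [BR, 2.5 and 2.6] it is shown that a satellite is not concordant to a $\mathbf C$-boundary when its pattern is negative enough compared with the genus of its companion $K$. For a pattern which is a negative braid with $p$ strands and exponent sum $e$, the hypothesis there reads
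$$-e>2p\,M(K)+p+1 .$$
Hedden [He₁] and Van Cott [VC] obtained similar bounds for quasipositive cables, with the Ozsváth–Szabó invariant $\tau(K)$ in place of $M(K)$. The value of $\tau$ is now known on all cables [Ho] and on all braided satellites [El]. The condition $\tau\ge0$ again gives a threshold of size $2p\,\tau(K)$.

Our purpose is to find the exact threshold. Let $p\ge2$ and $g\ge0$, and let $e\equiv p-1 \pmod 2$, as is the case for every $p$-braid closing to a knot. We prove (Theorems 2.4 and 3.5):

> *There exist a knot $K$ with $M(K)=g$ and a $p$-braid $\beta$ of exponent sum $e$ such that the satellite $K(\beta)$ is a knot concordant to a $\mathbf C$-boundary if and only if*
> $$e\ \ge\ -\max(pg,\ p-1).$$
> *In that case one can take for $K$ the torus knot $T_{2,2g+1}$, and arrange that $K(\beta)$ is quasipositive.*

For the cable $K_{p,-q}$, with $q\ge1$ and $M(K)=g\ge1$, the necessary condition becomes $(p-1)q\le pg$. In § 4 we show that it is optimal for every $g$ when $p=2$ or $3$. We also show that the $(p,-q)$-cable of $T_{2,2g+1}$ is quasipositive for every $p$ as soon as $g\ge12q$. Thus many iterated torus knots with a negative cabling parameter bound complex curves, although their fibre surfaces are never isotopic to complex curves [He₂].

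**0.2. Remarks.**

**1)** The obstruction is a short deduction from cabling formulas of Hom [Ho] and Wu [Wu], by a cobordism argument used in [VC] and [El]. The main work is the converse, which consists of explicit computations in braid groups.

**2)** For $p=2$ our braids have the form $\Delta_4^n\sigma_1^{-i}\sigma_3^{-j}$. Closely related 4-braids occur in work of Orevkov [O₁] on $A_n$ singularities and of Feller [Fe] on cobordisms between torus knots. The device of applying a braid relation before deleting generators is borrowed from there.

**3)** For arbitrary patterns, [BR, 2.5] can only be improved by its additive constant (Remark 2.6). For cables with $p\ge4$ we do not obtain the exact threshold (Question 1).

## § 1 - C-boundaries and the Murasugi genus.

This section collects what we need about $\mathbf C$-boundaries and quasipositive braids. None of it is new.

**1.1. Definition.** *The Murasugi genus $M(K)$ is the least genus of an oriented surface in $B^4$ bounded by $K$. We write $K^*$ for the mirror image of $K$ with reversed orientation.*

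We use three concordance invariants $\tau$, $\nu^+$ and $\varepsilon\in\{-1,0,1\}$, through the following properties.

**1.2. Theorem ([OS], [HW], [Ho]).**

**i)** *$\tau$ is additive, and $\tau(T_{m,n})=\frac12(m-1)(n-1)$ for coprime $m,n>0$. A connected cobordism of genus $h$ changes each of $\tau$ and $M$ by at most $h$.*

**ii)** *$\max(0,\tau(K))\le\nu^+(K)\le M(K)$.*

**iii)** *If $\varepsilon(K)=0$ then $\tau(K)=0$. If $\varepsilon(K)=-1$ then $\nu^+(K)\ge\tau(K)+1$.*

The next statement is a standard argument (cf. [FLL], [O₂]).

**1.3. Proposition.** *If a knot $L$ is concordant to a $\mathbf C$-boundary, then $\tau(L)=M(L)$.*

**Proof.** We may assume $L=\partial B\cap V$, with $V$ of degree $d$. After a small perturbation, the projective closure of $V$ is smooth and transverse to the line at infinity. The surface $V\cap B$ has no closed component, so it is connected. Let $h\ge M(L)$ be its genus.

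Take a large round ball $B'\supset B$. The surface $V\cap B'$ is connected, has Euler characteristic $2d-d^2$, and is bounded by $T_{d,d}$. By the disc theorem, $B'\setminus\operatorname{int}B\cong S^3\times[0,1]$. Adding $d-1$ bands to the part of $V$ in this region gives a connected cobordism from $L$ to $T_{d,d+1}$ of genus $\frac12d(d-1)-h$. Hence $\tau(L)\ge h\ge M(L)\ge\tau(L)$. ∎

Let $B_n$ be the braid group, with generators $\sigma_1,\dots,\sigma_{n-1}$ and exponent sum $e$. We write $x\sim y$ when $x$ and $y$ are conjugate.

**1.4. Definition.** *A braid is quasipositive if it is a product of conjugates of the $\sigma_i$. We write $x\succeq y$ if $xy^{-1}$ is quasipositive. A link is quasipositive if it is the closure of a quasipositive braid.*

The order $\succeq$ is invariant under left and right multiplication. Inequalities may therefore be multiplied, and deleting a positive letter from a word decreases the braid.

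**1.5. Theorem ([R₁], [R₂]).** *The closure $L$ of a quasipositive braid $x\in B_n$ bounds a surface in $B^4$ of Euler characteristic $n-e(x)$, without closed components. If $L$ is a knot, it is a $\mathbf C$-boundary and $M(L)=\frac12(e(x)-n+1)$.*

## § 2 - Satellites not concordant to a C-boundary.

From now on $p\ge2$. Let $\Delta_n\in B_n$ be the positive half twist. In $B_p$ put
$$\delta=\sigma_{p-1}\cdots\sigma_1,\qquad \Omega=\Delta_p^2=\delta^p .$$
The element $\Omega$ is central.

**2.1. Definition.** *For a knot $K$ and $\beta\in B_p$, the satellite $K(\beta)$ is obtained by placing the closure of $\beta$ in a tubular neighbourhood of $K$, with the Seifert framing. For $q$ prime to $p$, the $(p,q)$-cable is $K_{p,q}=K(\delta^q)$.*

**2.2. Theorem ([Ho, Thm 1], [Wu, Thm 1.1]).** *Let $N>0$ be prime to $p$.*

**i)** *$\tau(K_{p,-N})=p\,\tau(K)-\frac12(p-1)(N+\kappa)$, where $\kappa=1$ if $\varepsilon(K)=1$, and $\kappa=-1$ otherwise.*

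**ii)** *For $N$ large, $\nu^+(K_{p,N})=p\,\nu^+(K)+\frac12(p-1)(N-1)$.*

**2.3. Lemma.** *Suppose that $\beta\in B_p$ closes to a knot. Put $e=e(\beta)$ and $L=K(\beta)$. With $\kappa$ as above,*

**a)** $\tau(L)\le p\,\tau(K)+\frac12\big(e-\kappa(p-1)\big)$;

**b)** $M(L)\ge p\,\nu^+(K)+\frac12(e-p+1)$;

**c)** $M(L)\ge\frac12(-e-p+1)$.

**Proof.** Since $\Omega\succeq\sigma_i^{\pm1}$ for all $i$, we have $\delta^N\succeq\beta\succeq\delta^{-N}$ for large $N$, which we take prime to $p$. Inserting a conjugate of a generator is a band move. So $L$ is joined to $K_{p,-N}$ by a connected cobordism of genus $\frac12((p-1)N+e)$, and to $K_{p,N}$ by one of genus $\frac12((p-1)N-e)$.

The first cobordism and 2.2 i) give a). The second cobordism, 2.2 ii) and $M\ge\nu^+$ give b). Finally, c) is b) applied to the mirror image of $L$, together with $\nu^+\ge0$. ∎

**2.4. Theorem.** *Let $K$ be any knot and let $\beta\in B_p$ close to a knot. If $K(\beta)$ is concordant to a $\mathbf C$-boundary, then $\nu^+(K)=\tau(K)$ and*
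$$e(\beta)\ \ge\ -\max\big(p\,\tau(K),\,p-1\big)\ \ge\ -\max\big(p\,M(K),\,p-1\big).$$

**Proof.** By 1.3, the right side of a) is at least the right sides of b) and c). Comparison with b) gives $p(\nu^+(K)-\tau(K))\le p-1$. Hence $\nu^+(K)=\tau(K)$, and so $\varepsilon(K)\ne-1$.

Now compare with c). If $\varepsilon(K)=1$, we get $e(\beta)\ge-p\,\tau(K)$. If $\varepsilon(K)=0$, then $\tau(K)=0$ and we get $e(\beta)\ge-(p-1)$. ∎

**2.5. Corollary.** *Let $q\ge1$ be prime to $p$. If $(p-1)q>\max(p\,\tau(K),p-1)$, then $K_{p,-q}$ is not concordant to a $\mathbf C$-boundary.* ∎

In our notation, the hypothesis of [BR, 2.6] is $(p-1)(q-1)>2p\,M(K)+1$.

**2.6. Remark.** Let $J$ be an arbitrary pattern, of order $t$ and winding number $\omega$, with $J^*$ concordant to a $\mathbf C$-boundary. The hypothesis of [BR, 2.5] is
$$M(J)>|\omega|M(K)+\tfrac12(t-|\omega|)+1 .$$
By 1.3, $M$ is additive on knots concordant to $\mathbf C$-boundaries, so the proof given there works without the final $+1$.

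One cannot go further. Take $K=T_{2,2g+1}$. Then $K_{p,1}$ is quasipositive with $M(K_{p,1})=pg$, by Lemmas 3.2 and 3.3 below. Let $J$ be the $(p,1)$-cable pattern with $(K_{p,1})^*$ tied in as a local knot. Then $t=\omega=p$ and $M(J)=pM(K)$, while $K(J)$ is slice.

## § 3 - Quasipositive satellites, and optimality of the bound.

We now show that Theorem 2.4 cannot be improved, for any $p$ and any genus.

Write $x\oplus y$ for two braids placed side by side. Write $x^{[k]}$ for the braid obtained from $x$ by replacing each strand with $k$ strands parallel in the plane of the diagram. For $x\in B_n$, the braid $x^{[k]}$ commutes with $z^{\oplus n}$ for all $z\in B_k$. Moreover $\Delta_{nk}=\Delta_n^{[k]}\,\Delta_k^{\oplus n}$. In $B_{2k}$ put
$$X_k=\sigma_1^{[k]},\qquad Y_k=X_k(\Delta_k\oplus\Delta_k)^{-1}=\Delta_{2k}(\Delta_k\oplus\Delta_k)^{-2}.$$

We work in $B_{2p}$, with $Y=Y_p$ and $b=\sigma_p$. For $x,y\in B_p$ set
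$$(x,y)=x\oplus\Delta_py\Delta_p^{-1}.$$
Thus $(\sigma_i,1)=\sigma_i$ and $(1,\sigma_i)=\sigma_{2p-i}$, and
$$Y(x,y)=(y,x)Y .$$
In particular $Y$ commutes with $(x,x)$, and $Y^2$ commutes with every $(x,y)$.

**3.1. Definition.** *For $g\ge0$, let $\mathcal A_g$ be the set of $\beta\in B_p$ such that $Y^{2g+1}(\beta,1)\succeq1$.*

**3.2. Lemma.**

**i)** *$\mathcal A_g$ is stable under conjugation. If $\beta'\succeq\beta$ and $\beta\in\mathcal A_g$, then $\beta'\in\mathcal A_g$.*

**ii)** *If $Y^{2g+1}(u,v)\succeq1$, then $uv\in\mathcal A_g$.*

**iii)** *The closure of $Y^{2g+1}(\beta,1)$ is $T_{2,2g+1}(\beta)$. If $\beta\in\mathcal A_g$ closes to a knot, this satellite is quasipositive, with $M=pg+\frac12(e(\beta)-p+1)$.*

**Proof.** Put $n=2g+1$. Assertion i) is clear. For ii), conjugation by $(1,v)$ takes $Y^n(u,v)$ to $Y^n(vu,1)$.

For iii), $Y^n(\beta,1)$ is conjugate to $X_p^n(\Omega^{-n}\beta\oplus1)$. The closure of $\sigma_1^n$ has blackboard framing $n$, and $\Omega^{-n}$ corrects this to the Seifert framing. The genus follows from 1.5, since $e(Y)=p$. ∎

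Let $\Gamma\subset B_p$ be the subgroup generated by $\sigma_1,\dots,\sigma_{p-2}$, and let $s=\sigma_{p-1}$. For $\gamma,\gamma'\in\Gamma$, the braids $(\gamma,1)$ and $(\gamma',1)$ commute with $b$. The braid relation therefore gives
$$b\,(\gamma s\gamma',1)\,b=(\gamma s,1)\,b\,(s\gamma',1)\ \succeq\ (\gamma s^2\gamma',1).\tag{1}$$
Deleting both letters $b$ at once would leave only $(\gamma s\gamma',1)$. The extra letter $s$ is the source of all the gain below.

Put $\lambda=\sigma_{p-1}\cdots\sigma_1\sigma_1\cdots\sigma_{p-1}\in B_p$. It is a pure braid of exponent sum $2(p-1)$.

**3.3. Lemma.**

**i)** *For $1\le k\le p$, place $Y_k$ on the $2k$ middle strands of $B_{2p}$. Then $Y\succeq Y_k$. In particular $Y\succeq b\succeq1$.*

**ii)** $Y^2(\Omega^2\delta^{-1},\Omega)\ \succeq\ b\,(\Omega,\lambda^p)\,b$.

**Proof.** i) We have
$$X_p=\prod_{j=0}^{p-1}\big(\sigma_{p-j}\sigma_{p-j+1}\cdots\sigma_{2p-1-j}\big).$$
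Deleting all the letters $b$ from this word leaves $\Delta_p\oplus\Delta_p$. Likewise, deleting them from the corresponding word for the middle $X_k$ leaves the middle $\Delta_k\oplus\Delta_k$.

By commuting distant letters, bring the first $k$ letters of each of the first $k$ factors to the front. This gives $X_p=X_kR$ with $R$ a positive word. Deleting the letters $b$ from $R$ must then leave $(\Delta_k\oplus\Delta_k)^{-1}(\Delta_p\oplus\Delta_p)$. Hence $X_p\succeq Y_k(\Delta_p\oplus\Delta_p)$, which is the claim.

ii) Recall the classical identity in $B_n$
$$(\sigma_{n-1}^2\sigma_{n-2}\cdots\sigma_1)^{n-1}=\Delta_n^2.\tag{2}$$
Take $n=p+1$ and replace the last strand by $p$ parallel strands. Then $\sigma_p^2$ becomes $b(1,\lambda)b$, and the full twist becomes $\Delta_{2p}^2(1,\Omega^{-1})$. Therefore
$$\Delta_{2p}^2(1,\Omega^{-1})=\big[b(1,\lambda)b(\delta,1)\big]^p=b\,(1,\lambda)\big[b(\delta,1)b\,(1,\lambda)\big]^{p-1}b\,(\delta,1).$$
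By (1), $b(\delta,1)b\succeq(s\delta,1)$. By (2) with $n=p$, $(s\delta)^{p-1}=\Omega$. So
$$\Delta_{2p}^2(\delta^{-1},\Omega^{-1})\succeq b(\Omega,\lambda^p)b .$$
It remains to note that $\Delta_{2p}^2=Y^2(\Omega^2,\Omega^2)$. ∎

**3.4. Proposition.** *Let $g\ge1$ and $\gamma_i,\gamma_i'\in\Gamma$ for $1\le i\le g$. Put $\eta_i=\gamma_is\gamma_i'$ and $\eta_i^+=\gamma_is^2\gamma_i'$. Then*
$$\beta_0=\Omega^{2g}\,(\eta_1^+\cdots\eta_g^+)^{-1}\,(\delta^{-1}\eta_1)\cdots(\delta^{-1}\eta_g)\,\lambda^{-pg}$$
*belongs to $\mathcal A_g$, and $e(\beta_0)=-pg$. The $\gamma_i,\gamma_i'$ can be chosen so that the closure of $\beta_0$ has at most two components.*

**Proof.** Let $Z=Y^2(\Omega^2\delta^{-1},\Omega)$, and consider
$$W=Z(\eta_1,1)\,Z(\eta_2,1)\cdots Z(\eta_g,1)\,Y .$$
Moving the powers of $Y$ to the left gives
$$W=Y^{2g+1}\Big(\Omega^g,\ \Omega^{2g}\prod_i\delta^{-1}\eta_i\Big).$$
On the other hand, Lemma 3.3 and then (1) give
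$$W\ \succeq\ b\prod_i\Big[(\Omega,\lambda^p)\,b(\eta_i,1)b\Big]\ \succeq\ \Big(\Omega^g\prod_i\eta_i^+,\ \lambda^{pg}\Big).$$
Hence $Y^{2g+1}(u,v)\succeq1$, where
$$u=\Big(\prod_i\eta_i^+\Big)^{-1},\qquad v=\Omega^{2g}\Big(\prod_i\delta^{-1}\eta_i\Big)\lambda^{-pg}.$$
So $\beta_0=uv\in\mathcal A_g$ by 3.2 ii). Its exponent sum is
$$2gp(p-1)-g-g(p-1)-2pg(p-1)=-pg .$$

It remains to control the permutation of $\beta_0$. Choose any $R_1,\dots,R_g\in\Gamma$, put $R_{g+1}=1$, and take $\gamma_i=R_i$ and $\gamma_i'=R_{i+1}^{-1}$. In the symmetric group, $\Omega$, $\lambda$ and $s^2$ are trivial, and $\beta_0$ becomes
$$c_1s\,c_2s\cdots c_gs,\qquad c_i=R_i^{-1}\delta^{-1}R_i .$$
All $p$-cycles are conjugate under the stabilizer of the point $p$, so the $c_i$ are arbitrary $p$-cycles.

The choice $c_{i+1}=sc_i^{-1}s$ cancels two consecutive factors. If $g$ is odd, we can thus reduce the product to $c_gs$, which has two cycles. If $g$ is even, we reduce it to $c_{g-1}sc_gs$ and take $c_g=sc_{g-1}s$. The result is $c_{g-1}^2$, which has at most two cycles. ∎

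**3.5. Theorem.** *Let $p\ge2$, $g\ge0$ and $e\equiv p-1\pmod2$. The following are equivalent:*

**i)** *$e\ge-\max(pg,p-1)$;*

**ii)** *there is a braid $\beta\in B_p$ with $e(\beta)=e$ such that $T_{2,2g+1}(\beta)$ is a quasipositive knot;*

**iii)** *there are a knot $K$ with $M(K)=g$ and a braid $\beta\in B_p$ with $e(\beta)=e$ such that $K(\beta)$ is a knot concordant to a $\mathbf C$-boundary.*

**Proof.** By 1.5, ii) implies iii). By 2.4, iii) implies i). Assume i).

If $g=0$, write $e=2j-(p-1)$ with $j\ge0$, and take $\beta=\sigma_1^{2j}\delta^{-1}$. Its closure is $T_{2,2j-1}$, which is quasipositive (it is trivial for $j=0,1$).

If $g\ge1$, take $\beta_0$ as in 3.4, with at most two components. If there are two, multiply $\beta_0$ by a generator which joins them. In both cases we obtain an element of $\mathcal A_g$ which closes to a knot. Its exponent sum is the least integer $\ge-pg$ congruent to $p-1$ modulo 2. Multiplying it by a suitable power of $\sigma_1^2$ gives exponent sum $e$, and 3.2 concludes. ∎

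## § 4 - Negative cables which are C-boundaries.

We now require the pattern to be a cable. For $p=2$ every braid is a power of $\sigma_1$, and § 3 gives a complete answer.

**4.1. Corollary.** *Let $g\ge1$, let $q$ be odd, and let $L$ be the $(2,q)$-cable of $T_{2,2g+1}$. If $q>-2g$, then $L$ is quasipositive. If $q<-2g$, then $L$ is not concordant to a $\mathbf C$-boundary. In all cases*
$$M(L)=\max\Big(2g+\frac{q-1}2,\ \frac{-q-1}2\Big).$$

**Proof.** By 3.4, $\sigma_1^{-2g}\in\mathcal A_g$. So the case $q>-2g$ follows from 3.2.

Suppose $q<-2g$. Then 2.5 gives the obstruction. By 1.5, the link $T_{2,2g+1}(\sigma_1^{-2g})$ bounds a surface of Euler characteristic $2-2g$. Adding $-q-2g$ bands gives a surface of genus $\frac12(-q-1)$ bounded by $L$. This genus is minimal by 2.3 c). ∎

For $p=3$ we take as companion the connected sum $S_g$ of $g$ positive trefoils, for which $M(S_g)=g$.

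**4.2. Lemma.** *Suppose that $\beta\in B_p$ closes to a knot and that $\beta\succeq\beta_1\cdots\beta_g$, with $g\ge1$ and all $\beta_i\in\mathcal A_1$. Then $S_g(\beta)$ is quasipositive.*

**Proof.** By 3.2 i) we may assume $\beta=\beta_1\cdots\beta_g$. Let $\beta_i'$ be conjugates of the $\beta_i$, to be chosen. Divide $(g+1)p$ strands into $g+1$ blocks of $p$ strands. Let $z_i$ be the quasipositive braid $Y^3(\beta_i',1)$, placed on blocks $i$ and $i+1$.

The closure of $z_1\cdots z_g$ is a satellite of the closure of $\sigma_1^3\cdots\sigma_g^3$, which is $S_g$. Going once along $S_g$, we meet each $\beta_i'$ once. We also meet $6g$ negative half twists, which correct the blackboard framing $3g$ to zero. So the pattern is the product of the $\beta_i'$, some of them conjugated by $\Delta_p$, in an order independent of our choices. The factors of a product can be reordered at the cost of conjugating them. We can therefore choose the $\beta_i'$ so that the pattern is $\beta$. ∎

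**4.3. Theorem.** *Let $g\ge1$ and let $q\ge1$ be prime to $3$. If $2q\le3g$, the $(3,-q)$-cable of $S_g$ is quasipositive. If $2q>3g$, no knot of Murasugi genus $g$ has a $(3,-q)$-cable concordant to a $\mathbf C$-boundary.*

**Proof.** The second assertion is 2.5. For the first, write $r=\sigma_1$ and $s=\sigma_2$, so that $\delta=sr$ and $\lambda=\Omega r^{-2}$. Proposition 3.4, with $g=1$ and $\eta_1=s$, gives
$$\Omega^{-1}\mu\in\mathcal A_1,\qquad\text{where }\ \mu=s^{-2}r^5\sim r^{-2}s^5 .$$
Let $\Sigma_n$ be the set of 3-braids which are $\succeq$ a product of $n$ conjugates of $\mu$. It is stable under conjugation, and $\Sigma_m\Sigma_n\subset\Sigma_{m+n}$. By 4.2 it suffices to show that $\Omega^g\delta^{-q}\in\Sigma_g$. We use $\delta^2\sim r^3s\sim s^3r$ and four computations.

**a)** $\delta^2\in\Sigma_1$. Indeed $s^3r\sim s^4rs^{-1}=rsr^4s^{-2}\succeq r^5s^{-2}\sim\mu$.

**b)** $r^3s^3\in\Sigma_2$. Indeed $r^3s^3\sim(s^{-2}r^5)(r^{-2}s^5)$.

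**c)** $\Omega^2\in\Sigma_4$. Indeed
$$\Omega^2=(r^3s)^3=(r^3sr^3s^{-1})(s^2r^3s).$$
Both factors are conjugate to $r^3s^3$, the first because it equals $r^2s^3r$.

**d)** $\delta^5\in\Sigma_3$. As $\Omega^2$ is central, c) allows us to write $\Omega^2=x\,r^3s^3$ with $x\in\Sigma_2$. Then $\delta^5=x\,r^3s^3\delta^{-1}$, and
$$r^3s^3r^{-1}s^{-1}=r^2s^{-1}r^3\sim s^{-1}r^5\succeq\mu .$$

Thus $\Omega^n\delta^{-q_n}\in\Sigma_n$ for $(n,q_n)=(0,0),(1,1),(2,2),(3,4),(4,6)$.

Write $g=4m+n$ with $0\le n\le3$. Multiplying, we get $\Omega^g\delta^{-q}\in\Sigma_g$ for all $q\le6m+q_n$. This covers every $q$ prime to $3$ with $2q\le3g$. ∎

We turn to arbitrary $p$. For $2k\le p$, let $C_k\in B_p$ denote $Y_k$ placed on the last $2k$ strands.

**4.4. Lemma.** *Suppose that $\beta\succeq w_1\cdots w_g$ in $B_p$, where each $w_i$ is a commutator or a conjugate of some $C_k^{-1}$. Then $\beta\in\mathcal A_g$.*

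**Proof.** Call a pair $(u,v)$ a *handle* if $Y^2(u,v)\succeq1$. Since $Y^2$ commutes with all pairs, $u$ and $v$ may be conjugated independently.

The pair $(x,x^{-1})$ is a handle, because $Y^2(x,x^{-1})=Y\cdot(1,x)Y(1,x)^{-1}$.

The pair $(C_k^{-2},C_k)$ is also a handle. To see this, let $y_1=(C_k,1)$, and let $y_2$ be $Y_k$ placed on the middle strands. These two braids involve three consecutive blocks of $k$ strands. They satisfy $y_1y_2y_1=y_2y_1y_2$, since both sides equal $(\sigma_1\sigma_2\sigma_1)^{[k]}(\Delta_k^{-2})^{\oplus3}$. By 3.3 i),
$$Y^2(1,C_k)=Yy_1Y\succeq y_2y_1y_2=y_1y_2y_1\succeq y_1^2=(C_k^2,1).$$

So each $w_i$ can be written $u_iv_i$ with $(u_i,v_i)$ a handle. We have $w_1\cdots w_g=(\prod u_i)(\prod v_i')$ for suitable conjugates $v_i'$ of the $v_i$. Moreover
$$Y^{2g+1}\Big(\prod u_i,\ \prod v_i'\Big)=Y\prod_iY^2(u_i,v_i')\succeq1 .$$
Now apply 3.2. ∎

The next lemma trades $Y_k$ for $k$ disjoint crossings, at a cost independent of $k$. Merging commuting commutators into one is a familiar device (cf. [BIP]).

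**4.5. Lemma.** *Let $n=2^m$ with $m\ge1$. In $B_n$, the braid $Y_{n/2}(\sigma_1\sigma_3\cdots\sigma_{n-1})^{-1}$ is a product of two commutators.*

**Proof.** We first check that $w=\Delta_4\sigma_1^{-3}\sigma_3^{-3}$ is a commutator in $B_4$. Using $X_2\sigma_3=\sigma_1X_2$ and $\sigma_1\sigma_2\sigma_1^{-4}=\sigma_2^{-4}\sigma_1\sigma_2$, we find
$$w=X_2\sigma_3^{-2}\sigma_1^{-2}\sim X_2\sigma_1^{-4}=\sigma_2\sigma_3\sigma_2^{-4}\sigma_1\sigma_2\sim(\sigma_1\sigma_2^{-1})\cdot\sigma_2^3(\sigma_3\sigma_2^{-1})\sigma_2^{-3}.$$
Conjugation by $\sigma_1\sigma_2\sigma_3$ takes $(\sigma_1\sigma_2^{-1})^{-1}$ to $\sigma_3\sigma_2^{-1}$. So $w$ is a commutator.

For $0\le j\le m$ put $D_j=\Delta_{2^j}^{\oplus n/2^j}$. These braids commute pairwise. Indeed, conjugation by a half twist reverses the order of the generators, so it preserves the product of the half twists on equal sub-blocks. Put $W_j=D_{j+1}D_j^{-2}$ for $0\le j\le m-1$. Then
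$$W_0=\sigma_1\sigma_3\cdots\sigma_{n-1},\qquad W_{m-1}=Y_{n/2}.$$

For $0\le j\le m-2$ define a homomorphism $\theta_j:B_4\to B_n$ by
$$\theta_j(x)=\big(x^{[2^j]}\big)^{\oplus n/2^{j+2}} .$$
Its image commutes with every braid $z^{\oplus n/2^j}$, $z\in B_{2^j}$. In particular it commutes with $D_j$, and with the image of $\theta_i$ for $i\le j-2$.

We have $D_{j+2}=\theta_j(\Delta_4)D_j$ and $D_{j+1}=\theta_j(\sigma_1\sigma_3)D_j$. Hence
$$W_{j+1}W_j^{-1}=D_{j+2}D_{j+1}^{-3}D_j^2=\theta_j(w).$$
The maps $\Theta_0=\prod_{j\text{ even}}\theta_j$ and $\Theta_1=\prod_{j\text{ odd}}\theta_j$ are homomorphisms, and the $\theta_j(w)$ commute pairwise. So $W_{m-1}W_0^{-1}=\Theta_0(w)\Theta_1(w)$ is a product of two commutators. ∎

**4.6. Theorem.** *Let $p\ge2$ and $q\ge1$ be coprime. If $g\ge12q$, the $(p,-q)$-cable of $T_{2,2g+1}$ is quasipositive, of Murasugi genus $pg-\frac12(p-1)(q+1)$.*

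**Proof.** Choose $n=2^m$ with $n\le p<2n$, and regard $B_n$ as a subgroup of $B_p$. By 4.5, the inverse of $W_0=\sigma_1\sigma_3\cdots\sigma_{n-1}$ is the product of a conjugate of $C_{n/2}^{-1}$ and two commutators.

The braid $\delta$ is conjugate to $(\sigma_1\sigma_3\cdots)(\sigma_2\sigma_4\cdots)$. Each of these two factors consists of fewer than $n$ pairwise distant generators. A product of at most $n/2$ pairwise distant generators is $\preceq$ a conjugate of $W_0$. So $\delta^{-1}$ is $\succeq$ a product of four conjugates of $W_0^{-1}$.

Therefore $\delta^{-q}$ is $\succeq$ a product of $12q$ factors of the kind allowed in 4.4. Completing with trivial commutators, we get $\delta^{-q}\in\mathcal A_g$, and 3.2 iii) concludes. ∎

For example, all the $(p,-1)$-cables of the single knot $T_{2,25}$ are $\mathbf C$-boundaries.

**4.7. Remark.** Let $G(p,q)$ be the least $g\ge1$ such that some knot of Murasugi genus $g$ has a $(p,-q)$-cable concordant to a $\mathbf C$-boundary. We have proved
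$$\Big\lceil\frac{(p-1)q}{p}\Big\rceil\ \le\ G(p,q)\ \le\ 12q ,$$
with equality on the left for $p=2$ and $p=3$. The constant $12$ has not been optimized. Two questions remain open.

**Question 1.** *Does equality hold on the left for $p\ge4$? In particular, does the $(p,-1)$-cable of the positive trefoil have Murasugi genus $1$ for every $p$?*

**Question 2.** *Is the $(2,q)$-cable of every nontrivial positive torus knot $K$ quasipositive for all odd $q>-2M(K)$?*
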